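\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\LARGE\bf Renormalization of the Twist-3 Operators for $g_2$\\[2mm]
to All Loops at Order $1/N_f$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute anomalous dimensions of the twist-3 operators for $g_2(x,Q^2)$ to all
orders in $\alpha_s$, through first order in $1/N_f$ at fixed $\alpha_sN_f$.
In the flavor singlet channel we obtain a closed formula for the lowest ($n=3$)
moment. In the nonsinglet channel we obtain the whole mixing matrix for every
moment. The results include all non-abelian terms. They fix the
$\alpha_s^LN_f^{L-1}$ terms in the $\overline{\rm MS}$ scheme for every $L$, and
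in particular the complete $N_f$ dependence at two loops.
\end{abstract}

\section{Introduction}

The structure function $g_2(x,Q^2)$ gives direct access to quark-gluon
correlations in the nucleon. Its twist-3 part, and especially its third moment
$d_2$, is now extracted from global fits \cite{PV} and computed on the lattice.
Comparing such determinations requires the anomalous dimensions of the twist-3
operators.

At one loop these are completely known \cite{SV,BKL,BB,BMP}. Kodaira, Nasuno,
Tochimura, Tanaka and Yasui \cite{K} treated the singlet channel with off-shell
Green's functions in a covariant gauge. They related the two-gluon operators to
the three-parton ones, and confirmed the $n=3$ anomalous dimension
$3C_A-C_F/3+2N_f/3$. The one-loop spectrum was analyzed in \cite{ABH,BKM}, and
the one-loop singlet coefficient functions were found in \cite{BJLO,BKM2}.

Much less is known beyond one loop. Chen, Ji, Liu and Vladimirov \cite{CJLV}
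recently obtained the two-loop evolution of the Qiu--Sterman function, which is
the quark-gluon correlator at zero gluon momentum. The moments of $g_2$, however,
involve all gluon momenta. All-order results at large $N_f$ exist for twist-2
operators \cite{G2,MBM}, the $\beta$-function \cite{Gb} and the chromomagnetic
operator of a static quark \cite{GN}. We know of none for the twist-3 operators
of $g_2$.

Here we derive such results. We combine the critical point method \cite{VPH,Gb}
with the background field technique \cite{Ab,BB} and gauge-covariant Weyl symbols
\cite{Mu}. Sect.~2 defines the operators. Sect.~3 constructs the gluon propagator
in a background field and derives the nonsinglet kernel,
eqs.~(\ref{RG})--(\ref{K13}). Sect.~4 treats the singlet $n=3$ moment; its result
(\ref{main}) extends that of \cite{K} to all loops at this order in $1/N_f$.
Sect.~5 summarizes.

\section{Twist-3 operators in $d$ dimensions}

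We use massless quarks and a Euclidean metric, and absorb the coupling in the
gluon field:
\[
P_\mu=-i\partial_\mu-A_\mu,\qquad [P_\mu,P_\nu]=iF_{\mu\nu},\qquad
J_\nu=i[P_\mu,F_{\mu\nu}].
\]
A vector used as an index is contracted, as in $F_{\mu k}=F_{\mu\nu}k_\nu$. The
index $+$ denotes contraction with a null vector $\Delta$. The indices $j,l$ and
the vector $e$ are transverse. We write $\bar t=1-t$, and
$\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$.

The quark-gluon operators are generated by
\begin{equation}
\cO(\tau_1,\tau_2,\tau_3)=\bar\psi(\tau_1\Delta)\,\gamma_+\Gamma_j\,
F_{+j}(\tau_2\Delta)\,\psi(\tau_3\Delta),\qquad
\Gamma_j=\delta_{lj}\ \text{or}\ \gamma_{lj},
\label{op}
\end{equation}
with Wilson lines understood. The Taylor coefficients of degree $n-3$ belong to
the $n$-th moment. For $d=4$ they are the operators $U$ and $V$ of \cite{K}, with
the transverse index rotated by $90^\circ$. The form (\ref{op}) contains no
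$\gamma_5$, and we subtract it minimally, as in \cite{CJLV}.

For $n=3$ the charge-conjugation even operator is
\begin{equation}
O=\bar\psi\gamma_+F_{+e}\psi .
\end{equation}
It is a component of a traceless rank-3 tensor of mixed (``hook'') symmetry. The
other quark bilinears of this dimension and symmetry are $C$-odd, or reduce by the
Dirac equation to $O$ and total derivatives. Modulo total derivatives there is one
gluonic operator (see sect.~4.1),
\begin{equation}
T=F^a_{+e}J^a_+ .
\end{equation}
By the gluon equation of motion, the bare $T$ is proportional to $g_0^2$ times the
bare singlet $O$. This is the $n=3$ case of the identity in \cite{K}.
Equation-of-motion and BRST-exact operators do not affect physical matrix elements
\cite{JL}. Hence forward matrix elements obey $dO/d\ln\mu^2=-\gamma\,O$, with
$\gamma=\gamma_S$ or $\gamma_{NS}$, and no evanescent operator occurs.

\section{Renormalization at large $N_f$}

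\subsection{Method}

Let $a_s=\alpha_s/4\pi$ and
\[
\frac{d\ln a_s}{d\ln\mu^2}=\frac d2-2-\cB(a_s),\qquad
\cB=\beta_0a_s+\beta_1a_s^2+\cdots,\qquad \beta_0=\tfrac{11}3C_A-\tfrac23N_f .
\]
Anomalous dimensions in the $\overline{\rm MS}$ scheme do not depend on $d$. They
can therefore be read off at the fixed point $d=4+2\cB(a_s)$, where the scaling
dimension is the canonical one plus $2\gamma$. We put $d=2s+2$ and define
\begin{equation}
s=1-\frac23N_fa_s,\qquad \kappa=\frac{s-1}{2s},\qquad
\eta=\frac{a_s\,\Gamma(2s+2)}{6\,\Gamma(s+1)^3\,\Gamma(2-s)} .
\label{def}
\end{equation}
The first relation is the fixed point condition at leading order. This suffices,
since $s$ will appear only in terms of order $1/N_f$.

At the fixed point the gluon action is $-N_f{\rm Tr}\ln\slashed P$; the
Yang--Mills term acts only as a cutoff $\Lambda$ \cite{Gb}. Shift $A\to A+a$, and
let $\Pi$ be the kernel of the term quadratic in $a$. With $u=k^2$, its value
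at $A=0$ is
\[
\Pi_0=\Phi\,u^s\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}u\Big),\quad
\Phi=\frac{4N_f\Gamma(s+1)^2\Gamma(1-s)}{(4\pi)^{s+1}\Gamma(2s+2)},\quad
\int^\Lambda\!\frac{d^dk}{(2\pi)^d}\frac1{\Phi u^{s+1}}=\eta\ln\Lambda^2 .
\]
At order $1/N_f$ we need the graphs with one propagator $D$ of $a$ in the
background. The background field is not renormalized \cite{Ab}. If these graphs
multiply an operator by $1+c\,\eta\ln\Lambda^2$, its scaling dimension shifts by
$-2\eta c$. From now on we set $\Phi=1$ and compute $c$.

We take $d$ generic. Regions where a quark of the closed loop is soft then give
non-integer relative powers of $k$, and no logarithm. Thus only the local
short-distance expansion of $\Pi$ is needed.

A gauge change $D_{\mu\nu}\to D_{\mu\nu}+P_\mu X_\nu+X_\mu^\dagger P_\nu$ acts on a
gauge-invariant operator as a redefinition of the external fields. If $X$ is
covariant and contains $F$, this redefinition has no logarithmic divergence, by
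dimension counting. Such terms may be dropped.

\subsection{The gluon propagator in a background field}

It suffices to take $A$ in the Cartan subalgebra. We remove the straight Wilson
line from a kernel, and write the rest as a function $\tilde f(x,z)$ of the
midpoint $x$ and the separation $z$. Its Fourier transform $f(x,k)$ is the symbol,
on which $z=i\partial_k$. The operator product is denoted by $\star$.
Differentiating the Wilson line gives, with $x_t=x+(t-\frac12)z$,
\begin{equation}
P_\mu\star f=\Big[k_\mu-\tfrac i2\partial_\mu+\!\int_0^1\!dt\,tF_{\mu z}(x_t)\Big]f,\quad
f\star P_\mu=\Big[k_\mu+\tfrac i2\partial_\mu-\!\int_0^1\!dt\,\bar tF_{\mu z}(x_t)\Big]f.
\label{LR}
\end{equation}
We fix the gauge by
\begin{equation}
D^{-1}=M=\Pi+P_\mu\star u^{s-1}\star P_\nu .
\end{equation}

For vectors let $v\wedge v'$ and $v\vee v'$ be $v_\mu v'_\nu\mp v'_\mu v_\nu$. For
antisymmetric $X$ let $(v\wedge X)_{\mu\nu\lambda}=v_\mu X_{\nu\lambda}+$cyclic,
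$\Sigma(X)=\frac i2\gamma_{\mu\nu}X_{\mu\nu}$ and
$v\wedge\Sigma=\frac12\{\slashed v,\Sigma\}$. Then
\begin{equation}
\tr[\gamma_\mu\,(v\wedge\Sigma(X))\,\gamma_\nu\slashed v']=-4i(v\wedge X)_{\mu\nu v'} .
\label{trace}
\end{equation}
The quark propagator is $S=\frac12\{\slashed P,G\}_\star$, where
$G=(P^2+\Sigma(F))^{-1}$. Up to color factors,
$\tilde\Pi\propto\tr[\gamma_\mu\tilde S(z)\gamma_\nu\tilde S(-z)]$. Let $w=z^2$,
and let $g_m$ be the transform of $u^{-m}$. Then $g_1\propto w^{-s}$,
$g_2=wg_1/(4s-4)$ and $\tilde S_0=2isg_1\slashed z/w$. We normalize
$\tilde\Pi_0=w^{-2s-2}(2z_\mu z_\nu-w\delta_{\mu\nu})$, which corresponds to the
Fourier rules
\begin{equation}
w^{-2s-1}\to-\frac{2s+1}{2s}\,u^s,\qquad w^{-2s}\to4s(2s+1)\,u^{s-1}.
\label{FT}
\end{equation}

Consider first order in a wave $A\exp(ir\cdot x)$ with $r^2=A_r=0$. By Furry's
theorem the color factor is the adjoint charge, and the field may be put on one
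quark line. Here $\tilde G=g_1-g_2\int dt\,\Sigma(F(x_t))$, so (\ref{LR}) gives
\[
\tilde S^{(1)}=g_1\int_0^1dt\,\big[-\tfrac i2z\wedge\Sigma(F)
+(t-\tfrac12)\gamma_\mu F_{\mu z}\big](x_t).
\]
Put $k_{1,2}=k\pm r/2$, $u_{1,2}=k_{1,2}^2$, $k_t=\bar tk_1+tk_2$, $u_t=k_t^2$ and
$v=Fk$. In dyadic notation, (\ref{LR})--(\ref{FT}) yield
\begin{align}
M^{(1)}=i\int_0^1dt\,\Big\{&\frac{2s+1}{2s}\big[(2s-1)u_t^{s-1}F
+2(s-1)u_t^{s-2}(\bar t\,k_tv-t\,vk_t)\big]\nonumber\\
&+tu_t^{s-1}F+2(s-1)u_t^{s-2}(t\,vk_t-\bar t\,k_1v)\Big\}.
\label{M1}
\end{align}
The second line comes from gauge fixing.

Since $J=0$, both $M$ and $(P^2+2iF)^s$ map $P_\nu$ to $P_\mu(P^2)^s$. Their
difference $\delta M$ therefore obeys $k_1\cdot\delta M=\delta M\cdot k_2=0$. We
have $F=(v\wedge r)/r_k$, so transversality fixes $\delta M$ from the coefficients
of $vk$ and $kv$ in (\ref{M1}):
\[
\delta M=-2i\kappa\int_0^1dt\,u_t^{s-2}
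\Big[t\,v\Big(k_2-\frac{u_2r}{r_k}\Big)-\bar t\Big(k_1-\frac{u_1r}{r_k}\Big)v\Big].
\]
Its contribution to $D$ is $-\delta M/(u_1u_2)^s$. We use
$\int dt\,t\,u_t^{s-2}=u_1^su_2^{s-1}\int dt\,\bar t\,u_t^{-s-1}$ and its mirror
image, and drop the gauge terms $vk_2$ and $k_1v$. This leaves
$-2i\kappa\int dt\,u_t^{-s-1}(\bar t\,vr-t\,rv)/r_k$. We integrate by parts using
$\partial_tu_t=-2r_k$, and add the first order of $(P^2+2iF)^{-s}$. With the Wilson
line restored, the result is
\begin{equation}
D^{(1)}=\int_0^1dt\,\left[\frac{2sA_k-i(2s+\kappa)F}{u_t^{s+1}}
+2i\kappa(s+1)\,t\bar t\,\frac{v\vee r}{u_t^{s+2}}\right].
\label{D1}
\end{equation}

\subsection{The nonsinglet kernel for all moments}

Take a gluon of momentum $r=x_2p$ with transverse $A$, and a quark of momentum
$x_3p$. Here $p^2=0$, $p_+=1$ and $\slashed p\psi=0$, so that $F_{+e}=ix_2A_e$.
Define $\tau_{23}=\tau_2-\tau_3$ and
\[
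X=x_2+x_3,\qquad \rho=\alpha x_2+\beta x_3,\qquad
E(\alpha,\beta)=\exp(iX\tau_3+i\rho\tau_{23}).
\]
All parameters run over $[0,1]$. After Feynman parametrization and a shift, every
denominator is a power of the squared loop momentum $\ell^2$. The logarithm is the
angular average of the terms of degree $-d$, including those obtained by expanding
$\exp(i\ell_+\tau_{23})$.

Suppose first that the field strength in (\ref{op}) emits the quantum gluon,
through the vertex $i(P_+a_e-P_ea_+)$, and that the quark absorbs it. We omit the
factors $\gamma_+$ on the left and $\psi$ on the right. There are four terms:
\begin{align*}
\text{(a)}\quad&-iC_F\,sX\,\slashed e\slashed A\int d\alpha\,\alpha\bar\alpha^sE(\alpha,\alpha),\\
\text{(b)}\quad&i\big(C_F-\tfrac12C_A\big)s\iint_{\alpha<\beta}\bar\beta^{s-1}
\Big\{(x_3-\rho)\slashed e\slashed A+\big[(X-\rho)(2+\rho\partial_\rho)-s\rho\big]
\slashed A\slashed e\Big\}E,\\
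\text{(c)}\quad&\tfrac i2C_As\Big\{\iint_{\beta<\alpha}\bar\beta^{s-1}
\big[(\rho+x_2)\slashed e\slashed A-2XA_e\big]E
+2x_3A_e\int d\beta\,\bar\beta^sE(1,\beta)\Big\},\\
\text{(d)}\quad&\tfrac i4C_A\kappa\,x_2\,\slashed e\slashed A\iint_{\beta<\alpha}
\bar\beta^{s-2}\big[\bar\beta+\bar\alpha(\alpha-\beta)\partial_\alpha\big]E .
\end{align*}
In (a) the loop contains no background field. It is proportional to
$\slashed Q\psi$, where $Q$ is the total momentum, and we used
$\slashed Q\psi=\slashed A\psi$. In (b) the background couples to the internal
quark. Term (c) comprises the $\kappa$-independent part of (\ref{D1}) and the field
in $P_e$. Term (d) is the $\kappa$ part of (\ref{D1}). In (c) and (d) we set
$\alpha=\beta+\bar\beta t$.

The relation $x_3\partial_\alpha E=x_2\partial_\beta E$ implies
\begin{align*}
x_3\!\int_0^\beta\!d\alpha\,[E(\beta,\beta)-E]&=x_2\!\int_0^\beta\!d\alpha\,\alpha\,\partial_\beta E,&
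x_3\!\int_0^\beta\!d\alpha\,[E-E(0,\beta)]&=x_2\!\int_0^\beta\!d\alpha\,(\beta-\alpha)\partial_\beta E,\\
x_3\!\int_\beta^1\!d\alpha\,[E-E(\beta,\beta)]&=x_2\!\int_\beta^1\!d\alpha\,\bar\alpha\,\partial_\beta E,&
x_3\!\int_\beta^1\!d\alpha\,[E(1,\beta)-E]&=x_2\!\int_\beta^1\!d\alpha\,(\alpha-\beta)\partial_\beta E.
\end{align*}
We also have $(X-\rho)\partial_\rho=\bar\alpha\partial_\alpha+\bar\beta\partial_\beta$.
After integration by parts, the boundary terms at $\alpha=\beta$ cancel (a). The
remainder is proportional to $ix_2A$, as gauge invariance requires. It consists of
the double integrals in (\ref{K23}) and (\ref{Kp}) below, and the term
$-C_AsF_{+e}\int d\alpha\,\alpha E(\alpha,0)$.

The emitted gluon can also end on the Wilson line, at a point $\tau$. By
(\ref{D1}), its contraction with $a_+(\tau\Delta)$ is
\[
-\tfrac i2C_Ax_2^2A_e\int dt\,\big[(2s+\kappa)t-\kappa t\bar t\,(3+t\partial_t)\big]
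\exp[ix_2(t\tau_2+\bar t\tau)].
\]
The $\kappa$ terms cancel on integration by parts. Applying
$i\int_{\tau_3}^{\tau_2}d\tau$ then gives
$C_AsF_{+e}\int d\alpha\,(\alpha/\bar\alpha)[E(\alpha,0)-E(1,0)]$. The
self-contraction of $-i[a_+,a_e]$ gives $-C_A(2s+\kappa)F_{+e}$, and we assign half
of it to the quark side.

In the remaining graphs the field strength is a spectator. Apart from color
factors they are the two-quark graphs of \cite{G2,MBM}. Exchange between the quark
and the Wilson line from $\tau_3$ to $\tau$ gives
$2s\int d\beta\,(\bar\beta^s/\beta)[\psi(\bar\beta\tau_3+\beta\tau)-\psi(\tau_3)]$.
Quark-antiquark exchange has the weight $s(s+1)(1-\alpha-\beta)^{s-1}$ and the
Dirac factor $4(s-N_\Gamma)^2/d$, where $N_\Gamma=0,2$ is the number of
$\gamma$-matrices in $\Gamma_j$. The self-energies give $-2C_Fs^2/(s+1)$.

Collecting all terms, we obtain
\begin{equation}
\frac{d\cO}{d\ln\mu^2}=\eta\Big[\frac{C_A}2(\K_{21}+\K_{23})
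+\Big(C_F-\frac{C_A}2\Big)(\K'_{21}+\K'_{23}+\K_{13})\Big]\cO+O(N_f^{-2}).
\label{RG}
\end{equation}
Let $\Psi_j(\alpha,\beta)$ be $F_{+j}$ at $\tau_3+\alpha\tau_{23}$ times $\psi$ at
$\tau_3+\beta\tau_{23}$, and let $\Psi_j=\Psi_j(1,0)$. With
$\tau_{13}^\alpha=\bar\alpha\tau_1+\alpha\tau_3$, the kernels are
\begin{align}
\K_{23}\Psi_j={}&2s\!\int\! d\beta\,\frac{\bar\beta^s}\beta[\Psi_j(1,\beta)-\Psi_j]
+2s\!\int\! d\alpha\,\frac{\alpha^2}{\bar\alpha}[\Psi_j(\alpha,0)-\Psi_j]
-\Big(3s+\kappa+\frac{s^2}{s+1}\Big)\Psi_j\nonumber\\
&+\iint_{\beta<\alpha}\bar\beta^{s-2}\Big\{2s(s-1)(\alpha-\beta)\delta_{jl}\nonumber\\
&\qquad\qquad+\big[2s\alpha\bar\beta+s(s-1)\bar\alpha\beta+\kappa(\alpha-\beta)\big]
\gamma_j\gamma_l\Big\}\Psi_l(\alpha,\beta),\label{K23}\\
\K'_{23}\Psi_j={}&s\iint_{\alpha<\beta}\bar\beta^{s-2}
\big[(s-1)(\beta-\alpha)\gamma_l\gamma_j-(s+1)\alpha\bar\beta\,\gamma_j\gamma_l\big]
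\Psi_l(\alpha,\beta),\label{Kp}\\
\K_{13}\cO={}&2s\int d\alpha\,\frac{\bar\alpha^s}\alpha
\big[\cO(\tau_{13}^\alpha,\tau_2,\tau_3)+\cO(\tau_1,\tau_2,\tau_{31}^\alpha)-2\cO\big]
-\frac{2s^2}{s+1}\cO\nonumber\\
&+2s(s-N_\Gamma)^2\iint_{\alpha+\beta<1}(1-\alpha-\beta)^{s-1}
\cO(\tau_{13}^\alpha,\tau_2,\tau_{31}^\beta).\label{K13}
\end{align}
The kernels $\K_{21}$ and $\K'_{21}$ follow from $\tau_3\to\tau_1$, with the
$\gamma$-matrices acting on $\bar\psi$ in reversed order. Eq.~(\ref{Kp}) is defined
by continuation from $s>1$. On polynomials of degree $n-3$ all the integrals are
rational in $s$, and they give the mixing matrix of the $n$-th moment.

There are two checks. First, set $s=1$, act on the $m$-th power of the separation,
and let $h_m=\sum_{i=1}^m1/i$. We find
\[
\begin{array}{c|cc}
 &-\frac12\K_{23}&-\frac14\K'_{23}\\[2pt]\hline
\gamma_j\Psi_j=0& h_{m+1}+h_{m+2}-\frac34&-(-1)^m/(2m+4)\\
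\Psi_j\propto\gamma_j& h_m+h_{m+3}-\frac34&(-1)^m/[(m+1)(m+2)(m+3)]
\end{array}
\]
and $-\frac14\K_{13}=\frac12(h_m+h_{m+2})-\frac34$. These are the one-loop kernels
in eq.~(7) of \cite{BKM}.

Second, for every $s$ the double integrals in (\ref{K23}) and (\ref{Kp}) have the
weight $\alpha\bar\beta^{s-1}$ times a function of
$\bar\alpha\beta/(\alpha\bar\beta)$. This is the $SL(2)$-invariant form \cite{BMP}
for the conformal spins $3/2$ and $d/4$, and the single integrals match the same
spins. The symmetry is expected at the fixed point, but we did not impose it.

For $n=3$, $\K_{13}$ vanishes and $\gamma_{jl}$ cancels between the quark and
antiquark sides. Then $\K'_{23}=1/[(s+1)(s+2)]$ and
$\K_{23}=\K'_{23}-3s-\kappa/(2s+2)$, so that
\begin{equation}
\gamma_{NS}=\eta\left[C_A\Big(3s+\frac{s-1}{4s(s+1)}\Big)
-\frac{2C_F}{(s+1)(s+2)}\right]+O(N_f^{-2}).
\label{NS}
\end{equation}

\section{Application to the singlet $n=3$ case}

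We represent the singlet operator by $T$, with $e^2=0$. Its dimension is 5 at
$N_f=\infty$. Equating $5-2\eta c$ to $d+1+2\gamma_S$ gives
\begin{equation}
\gamma_S=-\cB(a_s)-\eta\,c .
\label{gc}
\end{equation}
The background must now be off shell, and $D$ is needed through order
$F\partial F$. Subscripts $2,3,5$ denote the orders $F$, $\partial F$ and
$F\partial F$. We abbreviate
\[
\dot F=(z\cdot\partial)F,\qquad F'=(k\cdot\partial)F,\qquad y=F'k,\qquad
W_{\mu\nu}=\partial_\mu F_{\nu k}+\partial_\nu F_{\mu k}.
\]
On functions of $u$ a prime is $d/du$. The label $\perp$ projects both indices
orthogonally to $k$.

\subsection{Reduction of the bilinears}

Take two waves with momenta $\pm p$, where now $p^2\ne0$. After integration over
$x$, a bilinear in $F$ and $\partial_\lambda F$ is evaluated by the substitutions
\[
F\to p\wedge\varepsilon,\qquad
\partial_\lambda F\to p_\lambda\,p\wedge\varepsilon',\qquad
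\varepsilon_\mu\varepsilon'_\nu\to\mathcal E_{\mu\nu},
\]
where $\mathcal E$ is antisymmetric and $\mathcal Ep=0$. The only nonzero trace of
$\mathcal E_{\mu\nu}p_\alpha p_\beta p_\lambda$ is $p^2\mathcal E_{\mu\nu}p_\lambda$.
Its hook part $H_{\mu\nu,\lambda}$ is therefore the only hook tensor, and
$T=H_{e+,+}$. Other components cannot survive the angular integration. We write
$\simeq$ when they and total derivatives are dropped, and put
$(H_z)_{\mu\nu}=H_{\mu\nu,z}$. Then
\begin{equation}
[F,\dot F]\simeq-2H_z,\qquad
-\tfrac12(\dot Fz)\wedge F=p_z^2\,p\wedge\mathcal E\simeq\xi\,z\wedge H_z,\qquad
\xi=\frac2{d-1}.
\label{red}
\end{equation}
The value of $\xi$ follows by taking the divergence in $z$, which gives
$2H_z=\xi(d-1)H_z$. At $u=1$ the $\perp$ parts, in units of $H_k^\perp$, are
\begin{equation}
J_kF\simeq-1,\quad J\wedge Fk\simeq1,\quad Fk\wedge y\simeq2\xi,\quad
[F,F']\simeq-2,\quad \{F,W\}\simeq0.
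\label{tab}
\end{equation}
With $\phi=F_{+e}$ we also have
\begin{equation}
F_{+\lambda}\partial_+F_{\lambda e}\simeq-F_{e\lambda}\partial_+F_{\lambda+}
\simeq F_{+\lambda}\partial_\lambda\phi\simeq T,\qquad
F_{+\lambda}\partial_eF_{\lambda+}\simeq0.
\label{tab2}
\end{equation}

\subsection{The operator vertex}

The part of $\int d^dx\,T$ quadratic in $a$ is $\int a_\mu Q_{\mu\nu}a_\nu$, where
\[
Q=i(e_\mu P_+-\Delta_\mu P_e)(P^2\Delta_\nu-P_+P_\nu+2iF_{+\nu})
+iJ_+\Delta_\mu e_\nu-i(\partial_\mu\phi)\Delta_\nu
+\phi(P_+\delta_{\mu\nu}-P_\mu\Delta_\nu).
\]
By (\ref{LR}), its symbol has the parts
\begin{align*}
Q_0={}&i(e_\mu k_+-\Delta_\mu k_e)(u\Delta_\nu-k_+k_\nu),\\
Q_2={}&-e_\mu(k_+F_{+\nu}+F_{+k}\Delta_\nu)
+\tfrac12\Delta_\mu(3k_eF_{+\nu}+2F_{ek}\Delta_\nu+\phi k_\nu-k_+F_{e\nu})
+\phi(k_+\delta_{\mu\nu}-k_\mu\Delta_\nu),\\
Q_3={}&\tfrac i6e_\mu(5\partial_+F_{+\nu}+J_+\Delta_\nu)
-\tfrac i{12}\Delta_\mu(9\partial_eF_{+\nu}+2J_e\Delta_\nu-\partial_\nu\phi+\partial_+F_{e\nu})\\
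&+iJ_+\Delta_\mu e_\nu-\tfrac{3i}2(\partial_\mu\phi)\Delta_\nu
+\tfrac i2(\partial_+\phi)\delta_{\mu\nu}.
\end{align*}
The correction to $\int T$ is ${\rm Tr}\,QD$. The Wilson lines cancel in the trace,
so the logarithm is the angular average of $\tr(Q_0D_5+Q_2D_3+Q_3D_2)$ at $u=1$.
Bose symmetry makes the color trace of $D_5$ antisymmetric in $\mu\nu$, and $Q_0$
selects its $\perp$ part. Using (\ref{tab2}), we find
\begin{gather}
\langle\tr Q_0\,iH_k^\perp\rangle=\frac{(d-1)T}{d(d+2)},\qquad
\langle\tr Q_2W\rangle=\frac{10T}d,\qquad \tr Q_3\,iF=\frac{10T}3,\nonumber\\
\langle J_k\tr Q_2\rangle=-2\langle\tr Q_2\,J\vee k\rangle=\frac{(d-1)T}d .
\label{avg}
\end{gather}
In these averages one may replace $F^\perp$ by $(d-2)F/d$, $y\vee k$ by
$(W-J\vee k)/(d+2)$, and $J_k\,kk$ by $(J_k\delta+J\vee k)/(d+2)$.

\subsection{The quark loop}

By (\ref{LR}), the operation $\frac12\{P^2,\cdot\}_\star$ maps $f(u)X(x)$ to
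$ufX+f'(\frac23J_k+F_{\mu k}\partial_\mu)X$, up to terms not needed here. Likewise,
with $\Sigma=\Sigma(F)$,
$\frac12\{\Sigma,G\}_\star=\frac12\{\Sigma,G\}+\frac14[\dot\Sigma,G]$. Solving
$\frac12\{P^2+\Sigma,G\}_\star=1$ gives
\[
G_2=-\Sigma/u^2,\qquad G_3=2J_k/(3u^3),\qquad G_5\simeq i[\Sigma,\Sigma']/u^4 .
\]
For $G_5$ only the part with two $\gamma$-matrices is shown. This suffices, because
only the three-$\gamma$ part of $S_5$ enters the antisymmetric part of $\Pi_5$. It
follows that
\begin{gather*}
\tilde S_2=-\tfrac i2g_1\,z\wedge\Sigma,\qquad
\tilde S_3=\tfrac1{12}g_1\slashed V,\qquad V=\dot Fz-J_zz-\frac{wJ}{s-1},\\
\tilde S_5\simeq\tfrac1{12}g_2\big[z\wedge\Sigma([F,\dot F])-(\dot Fz)\wedge\Sigma\big]
\simeq\tfrac16(\xi-1)g_2\,z\wedge\Sigma(H_z).
\end{gather*}

Let $\Pi_5$ have both fields on one quark line, and $\Pi_5^\times$ one field on
each. From (\ref{trace}) and (\ref{red}),
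\begin{gather*}
\tilde\Pi_3=-\frac{i\,(V\vee z-V_z\delta)}{24s\,w^{2s+1}},\qquad
\tilde\Pi_5\simeq\frac{(2s-1)(z\wedge H_z)_{\mu\nu z}}{48s(s-1)(2s+1)w^{2s}},\\
\tilde\Pi_5^\times=-\frac{(z\wedge F)_{\mu\nu V}}{48s^2w^{2s}}
\simeq-\frac{wH_z}{48s(s-1)w^{2s}} .
\end{gather*}
The abelian box $2\tilde\Pi_5+\tilde\Pi_5^\times$ has zero divergence in $z$, as it
must. With $\chi=u^{s-1}$, the gauge-fixing term contributes
$\frac16\chi'(J\vee k-2W)-\frac13\chi''y\vee k$ to $M_3$. To $M_5$ it contributes
$\frac1{24}(Fz\wedge\dot Fz)\chi\simeq\frac\xi{12}(z\wedge H_z)_{\mu\nu z}\chi$.

Write $M=u^s(1+N_2+N_3+\cdots)$. Eq.~(\ref{M1}) at $r=0$ and the rules (\ref{FT})
give
\begin{gather}
N_2=\frac iu(\omega F+\kappa F^\perp),\qquad \omega=2s,\label{N2}\\
N_3=\frac{b_1W+b_2J_k\delta+b_3J\vee k}{u^2}+\frac{b_4\,y\vee k+b_5J_k\,kk}{u^3},\nonumber\\
b_1=-\frac{(s-1)(2s-1)}{12s},\qquad b_2=\frac{4s^3+s+1}{6s},\qquad
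b_3=-\frac{4s^2+s-1}{4s},\nonumber\\
b_4=\frac{(s-1)(s-2)}{6s},\qquad b_5=-2(2s+1)b_4.\nonumber
\end{gather}
The $\perp$ parts of $(z\wedge H_z)_{\mu\nu z}\chi$ and $wH_z\chi$ are
$-4i\chi''H_k^\perp$ times $4s-5$ and $4s-2$, respectively. So $\Pi_5$,
$\Pi_5^\times$ and gauge fixing each contribute $i\lambda H_k^\perp/u^3$ to $N_5$,
with
\begin{gather*}
\lambda_1=-\tfrac13(2s-1)(s-2)(4s-5),\qquad
\lambda_\times=\tfrac23(4s^2-1)(s-2),\\
\lambda_{\rm gf}=-\frac{2(s-1)(s-2)(4s-5)}{3(2s+1)}.
\end{gather*}

In the color trace, $\Pi_5$ has weight $2C_F$ and $\Pi_5^\times$ has weight
$C_F-C_A/2$. All other terms contain the squared adjoint charge, which sums to
$C_A$. Hence
\begin{equation}
c=C_A(c_0+c_2+c_3)+\Big(C_F-\frac{C_A}2\Big)c_{\rm box},\qquad
c_{\rm box}=-\frac{d-1}{d(d+2)}(2\lambda_1+\lambda_\times).
\label{col}
\end{equation}
Here $c_mT=\langle\tr Q_mD_{5-m}\rangle$ is computed for unit charge, with
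$\lambda=\lambda_1+\lambda_{\rm gf}$.

\subsection{Inversion}

When two kernels are multiplied, their Wilson lines enclose a triangle. To our
accuracy its flux is given by the field at the centroid:
\[
f\star g=\exp\Big[-\tfrac i2F_{z_1z_2}\big(x+\tfrac{z_2-z_1}6\big)\Big]\,
f\big(x+\tfrac{z_2}2\big)\,g\big(x-\tfrac{z_1}2\big),
\]
where $z_1$ and $z_2$ act as $i\partial_k$ on $f$ and $g$. For two functions of $u$
this gives $f\star g=fg+\frac23J_kf'g'+\cdots$. For $X$ linear in $F$, the
$F\partial F$ terms of $f(u)\star X$ and of $X\star f(u)$ both reduce, modulo total
derivatives, to
\[
f'\mathcal LX+\tfrac23f''\,y\cdot\partial_kX,\qquad
\mathcal L=\tfrac1{12}W_{\alpha\beta}\partial_{k_\alpha}\partial_{k_\beta}
-\tfrac13J\cdot\partial_k .
\]
We now solve $M\star D=1$, setting $u=1$ after differentiation. This gives
$D_2=-N_2$ and $D_3=-N_3+\frac23s^2J_k\delta$. The antisymmetric part of $D_5$ is
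\[
D_5\simeq-N_5+\{N_2,N_3\}-\tfrac23s^2J_kN_2
+\tfrac i2[\partial_\lambda N_2,\partial_{k_\lambda}N_2]
+\big(2s\mathcal L-\tfrac43s\,y\cdot\partial_k\big)N_2 .
\]
We reduce it with (\ref{tab}), $F^\perp=F+k\wedge Fk/u$, and
$p\cdot\partial_kF^\perp=p_k(F-2F^\perp)-p^2k\wedge\varepsilon$. The result is
$D_5^\perp\simeq i\delta_5H_k^\perp$, where the five terms give, in order,
\begin{align*}
\delta_5={}&-(\lambda_1+\lambda_{\rm gf})
+\big[\omega(2\xi b_4-b_3-2b_2)-2\kappa(b_2+\xi b_1)\big]+\tfrac23s^2(\omega+\kappa)\\
&+\big[2\omega^2+\tfrac12\omega\kappa(11-12\xi)+3\kappa^2(1-\xi)\big]
+\big[\tfrac43s\kappa(4\xi-1)-\tfrac23s\omega\big].
\end{align*}
With $Z=48s^2(s+1)(s+2)$, the averages (\ref{avg}) yield
\begin{align*}
c_0&=\frac{(d-1)\delta_5}{d(d+2)}
=\frac{32s^6+8s^5+244s^4+42s^3-137s^2+48s-9}Z,\\
c_2&=-\frac1d\Big[10b_1+(d-1)\Big(b_2-\frac{2s^2}3-\frac{b_3}2\Big)
+\frac{20b_4+(d-1)(b_4+b_5)}{2(d+2)}\Big]\\
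&=-\frac{16s^5+52s^4+62s^3+50s^2}Z,\\
c_3&=-\frac{10}3\Big(\omega+\frac{d-2}d\kappa\Big)
=-\frac{320s^5+1040s^4+720s^3-160s^2}Z,
\end{align*}
and $c_{\rm box}=16s^2(4s^2-1)(s-2)(s-3)/Z$.

\subsection{Result}

Eqs.~(\ref{gc}) and (\ref{col}) give the singlet anomalous dimension, up to terms
of order $N_f^{-2}$ at fixed $a_sN_f$:
\begin{equation}
\boxed{\begin{aligned}
\gamma_S=-\cB(a_s)+\frac{\eta}{(s+1)(s+2)}\bigg[
&C_A\frac{56s^5+344s^4+260s^3-7s^2-16s+3}{16s^2}\\
&-C_F\frac{(4s^2-1)(s-2)(s-3)}3\bigg].
\end{aligned}}
\label{main}
\end{equation}
Here $s$ and $\eta$ are defined in (\ref{def}), and $\cB$ is known to the same
accuracy \cite{Gb}. The terms of $\beta_1$ and $\beta_2$ that we need are
$-(\frac{10}3C_A+2C_F)N_f$ and $(\frac{79}{54}C_A+\frac{11}9C_F)N_f^2$. Expanding
(\ref{main}) and (\ref{NS}), we find
\begin{align}
\gamma_S={}&a_s\Big(3C_A-\frac{C_F}3+\frac{2N_f}3\Big)
+a_s^2\Big[N_f\Big(\frac{20}9C_F-\frac{809}{216}C_A\Big)+O(N_f^0)\Big]\nonumber\\
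&-a_s^3\Big[N_f^2\Big(\frac{175}{243}C_F+\frac{1477}{486}C_A\Big)+O(N_f)\Big]+\cdots,
\label{exp}\\
\gamma_{NS}={}&a_s\Big(3C_A-\frac{C_F}3\Big)
-a_s^2\Big[N_f\Big(\frac1{27}C_F+\frac{41}{12}C_A\Big)+O(N_f^0)\Big]\nonumber\\
&+a_s^3\Big[N_f^2\Big(\frac{37}{243}C_F-\frac{53}{108}C_A\Big)+O(N_f)\Big]+\cdots.
\end{align}
The matrix element that governs the third moment of the twist-3 part of $g_2$
evolves with the factor $\exp\int_{a_s(\mu)}^{a_s(Q)}da\,\gamma(a)/[a\cB(a)]$.

We note three checks.

(i) The first term of (\ref{exp}) is the result of \cite{K,SV,BKL}. We obtained it
without any graph with external quarks.

(ii) The result does not depend on the gauge-fixing term, for any $d$. Add
$Y_\mu\star P_\nu+P_\mu\star Y_\nu^\dagger$ to $M$. To first order the changes of
$(c_0,c_2,c_3)$ are
\[
\frac{d-1}{2d}(-1,1,0),\qquad \frac{d+19}{2d(d+2)}(1,-1,0),\qquad
\frac5{3d}(1,3,-4)
\]
for $Y=u^{s-2}J$, $u^{s-3}y$ and $iu^{s-2}Fk$, respectively. Each triple sums to
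zero. The last one tests the $\kappa$ terms, which vanish at one loop.

(iii) Apply (\ref{N2}) to the chromomagnetic operator of a static quark. The
tadpole gives $-C_A[2s+\kappa(d-2)/d]$, exchange and self-energy give $C_As$, and
emission from the operator gives $-2C_A\kappa/d$. Thus $\gamma=\eta C_A(s+\kappa)$,
which is the all-order result of \cite{GN} in our normalization.

\section{Conclusions}

We have determined the $\alpha_s^LN_f^{L-1}$ terms, for every $L$, of the singlet
$n=3$ anomalous dimension and of the nonsinglet twist-3 mixing matrix for all $n$.
In \cite{K} the singlet term $2N_f/3$ arose from mixing with an equation-of-motion
operator. Eq.~(\ref{main}) identifies it with the quark part of the
$\beta$-function, and shows that no term $\alpha_s^LN_f^L$ occurs for $L\ge2$.

Two problems are left open. The $N_f$-independent two-loop terms are of higher
order in $1/N_f$, and they are needed for a full next-to-leading analysis at
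physical $N_f$. The singlet moments with $n\ge5$ involve three-gluon operators,
which we have not treated. Our formulas give exact constraints on future
fixed-order calculations in the scheme of sect.~2.

\end{document}
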